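# The Unique $\ell^p$-Length Metric on Merge Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cardona, Curry, Lam and Lesnick showed that their $p$-presentation distance on merge trees dominates the $p$-Wasserstein distance of barcodes and is the largest $\ell^p$-stable metric. We strengthen maximality to uniqueness: for each $p\in[1,\infty]$, it is the only $\ell^p$-stable length metric dominating the Wasserstein distance, and the two distances give the same length to every continuous path. We also show that the infimum defining it is attained. Trees with $m$ and $n$ leaves are joined by a piecewise linear geodesic through trees with at most $m+n$ leaves. For finite rational $p$, we use these geodesics to answer the question of Cardona et al. on fixed-parameter tractability.

## 1 Introduction

### 1.1 Overview

A *merge tree* records how the components of the sublevel sets of a function appear and join. Forgetting which component joins which leaves its *barcode*. The interleaving distance $d_I$ on merge trees [13] sees only the largest discrepancy between two trees. Cardona, Curry, Lam and Lesnick [6], following work of Bjerkevik and Lesnick on persistence modules [4], extended it to a family of *$p$-presentation distances* $d_I^p$.

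Write $M_f$ for the merge tree of $f$, and $W_p(M,N)$ for the $p$-Wasserstein distance between the barcodes of $M$ and $N$. A metric $d$ on isomorphism classes of merge trees is *$p$-stable* if $d(M_f,M_g)\le\|f-g\|_p$ for all monotone cellular functions $f,g$ on a finite connected regular cell complex.

**Theorem 1.1** ([6, Theorems 1.2–1.4]). *For $p\in[1,\infty]$, $d_I^p$ is the largest $p$-stable metric, and $W_p\le d_I^p$. Moreover, $d_I^\infty=d_I$.*

Theorem 1.1 leaves room between $W_p$ and $d_I^p$, since distinct trees can share a barcode. Our first result says that this room disappears when one measures paths.

**Theorem 1.2** (Uniqueness). *Let $p\in[1,\infty]$.*

*(i) Every $d_I^p$-continuous path of merge trees has the same length in $W_p$ as in $d_I^p$.*

*(ii) Let $d\ge W_p$ be a metric that satisfies the $p$-stability inequality on path graphs. Then $d$ induces the same topology as $d_I^p$, and the length metric induced by $d$ is $d_I^p$.*

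*In particular, $d_I^p$ is the only $p$-stable length metric that dominates $W_p$.*

The word "length" cannot be dropped, as the metric $\max(W_p,\frac12d_I^p)$ shows.

The distance $d_I^p$ is an infimum over arbitrarily long chains of arbitrarily large presentations. For $p<\infty$ a single step does not suffice, and the definition does not show that the distance is attained or computable. We bound both the number and the size of the steps.

**Theorem 1.3** (Geodesics). *Let $p\in[1,\infty]$, let $M$ and $N$ have $m$ and $n$ leaves, and put $k=m+n$. There are $r\le(2k)^{3k}$ pairs of monotone functions $f_j,g_j$, each pair on a path graph with at most $k$ vertices, such that*
$$M\cong M_{f_1},\quad M_{g_j}\cong M_{f_{j+1}},\quad M_{g_r}\cong N,\qquad d_I^p(M,N)=\sum_{j=1}^r\|f_j-g_j\|_p .$$
*Hence $M$ and $N$ are joined by a geodesic through trees with at most $m+n$ leaves.*

For $1<p<\infty$, Example 3.8 shows that $m+n-1$ leaves can be necessary. We do not close this gap of one.

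Farahbakhsh Touli and Wang [9] proved that computing $d_I$ is fixed-parameter tractable. Their parameter is the *degree bound* $\tau_\delta(M,N)$, which measures the branching inside a ball of radius $\delta$ (Definition 5.1), with $\delta$ equal to the distance being computed. Cardona et al. asked whether tractability extends to $p<\infty$. We show that it does, and that the scale $\delta$ cannot be lowered from $d_I^p$ to $d_I$.

**Theorem 1.4** (Complexity). *Fix a rational $p\in[1,\infty)$. Consider the problem of computing $D=d_I^p(M,N)$ to within $2^{-B}$, given $B$ in unary and trees $M,N$ with rational heights and total bit size $L$.*

*(i) The problem can be solved in time $F_p(\tau_D(M,N))\cdot(L+B)^{O(1)}$ for a computable function $F_p$. For $p=1$, the exact value can be computed in this time.*

*(ii) The problem is NP-hard even for pairs with $\tau_{d_I(M,N)}(M,N)\le2$.*

Our function $F_p$ grows very fast, and we make no claim of practical efficiency.

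### 1.2 Other work on paths of merge trees

The closest results concern $p=\infty$. Gasparovic et al. [11] proved that $d_I$ is a length metric. Beers and Grindstaff [2] proved Theorem 1.2(i) for $p=\infty$ and constructed $d_I$-geodesics with at most $m+n$ leaves. Pineda Montoya et al. [14] lowered this to the sharp value $m+n-1$, so for $p=\infty$ their leaf bound is better than ours. To our knowledge, Theorem 1.2(ii) is new for every $p$, and the remaining statements are new for every finite $p$.

The arguments for $p=\infty$ do not transfer directly. Following a strategy of Carrière and Oudot [7], the proof in [2] rests on the equality $d_I(M,N)=W_\infty(M,N)$ for all $N$ near a fixed $M$. For $1<p<\infty$ the analogous equality is false (Example 3.8). The geodesics of [2, 11, 14] come from one optimal interleaving or labeling, whereas for finite $p$ we must control a whole chain.

Bjerkevik and Botnan [3] proved that computing $d_I^p$ is NP-hard for finite $p$, adapting a reduction of Agarwal et al. [1]. The first step in our proof of Theorem 1.4(ii) is a variant of that reduction. Pont et al. [15] construct geodesics for a different Wasserstein-type distance, defined on branch decompositions.

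We borrow several further ideas:

- following the leaves of both endpoints through the intermediate trees, as in [11, 14];
- subdividing a linear interpolation into intervals of constant cell order, as in [17];
- using sorted node heights as coordinates, as in the $t$-space of [12];
- dynamic programming over a finite set of levels, as in [9].

## 2 Merge trees

In this section we fix notation. Graphs are finite and connected, and may have loops and parallel edges. A real function $f$ on the vertices and edges of a graph is **monotone** if its value on each edge is at least its values at the ends. Let $M_f(t)$ be the set of components of the subgraph $\{f\le t\}$.

**Definition 2.1.** A **merge tree** is a functor $M\colon\mathbb R\to\mathbf{Set}$ isomorphic to some $M_f$. Let $\hat d_I^p(M,N)$ be the infimum of $\|f-g\|_p$ over monotone functions on a common graph with $M_f\cong M$ and $M_g\cong N$. The **$p$-presentation distance** $d_I^p(M,N)$ is the infimum of $\sum_j\hat d_I^p(Q_{j-1},Q_j)$ over finite sequences $M=Q_0,\dots,Q_r=N$.

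This is the definition of [6], with generators read as vertices and relations as edges.

An element of $M(t)$ is a **point** of **height** $t$. We write $x\preceq y$, and say that $x$ is below $y$, if a structure map sends $x$ to $y$. The minimal points are the **leaves**, and they form the set $\operatorname{Lv}(M)$. A **branch point** is the least common ancestor of two distinct leaves. Leaves and branch points are **nodes**. An **edge** consists of a node and its ancestors up to, but not including, the next node. Thus the edges partition the points.

A finite family of points $(x_i)$ **generates** the subtree of all points above some $x_i$. Its **matrix** has as entry $U_{ij}$ the height of the least common ancestor of $x_i$ and $x_j$. The matrix determines the generated subtree, together with the family, up to unique isomorphism. Indeed, the points of height $t$ are the classes of $\{i:U_{ii}\le t\}$ under the relation $U_{ij}\le t$.

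The **barcode** of $M$ is that of the persistence module $H_0(M)$.

**Definition 2.2.** A **matching** is a partial bijection between two barcodes that pairs their infinite bars. Its cost is the $\ell^p$-norm of the vector containing the differences of corresponding finite endpoints of matched bars, together with two entries $l/2$ for each unmatched bar of length $l$. The least cost is $W_p(M,N)$.

We use the elder rule [8] in the following form. Number the leaves of $N$ so that their heights satisfy $b_1\le\dots\le b_n$, and let $U$ be their matrix. For $i>1$, put $e_i=\min_{j<i}U_{ij}>b_i$, and choose $\mu(i)<i$ attaining the minimum. The **elder graph** has vertices $i$ of value $b_i$ and edges $\{i,\mu(i)\}$ of value $e_i$.

**Lemma 2.3.** *The elder graph presents $N$. If its edge values are replaced by any $e_i'\ge b_i$, the resulting merge tree has barcode consisting of $[b_1,\infty)$ and the nonempty intervals $[b_i,e_i')$. In particular, a merge tree has as many bars as leaves.*

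*Proof.* An edge of value at most $t$ joins leaves below the same point of height $t$. Conversely, each leaf below such a point, except the first, is joined by such an edge to an earlier one. This proves the first claim. For the second, replace the generator $\langle i\rangle$ of $H_0$ by $\langle i\rangle-\langle\mu(i)\rangle$ for each $i>1$. This triangular change of basis preserves the grades and makes the presentation diagonal. ∎

For a pseudometric $d$, the **length** $L_d(\gamma)$ of a path is the supremum of $\sum_j d(\gamma(s_{j-1}),\gamma(s_j))$ over subdivisions. The length metric **induced** by a metric $d$ is the infimum of $L_d$ over $d$-continuous paths with given ends. If it equals $d$, then $d$ is a **length metric**.

## 3 Motions of merge trees

We now rewrite $d_I^p$ in terms of piecewise linear paths, and then simplify these paths.

**Definition 3.1.** A **shape** is a finite rooted tree $T$ in which each vertex has zero or two children. Childless vertices are **tips**, and $v\vee w$ denotes the least common ancestor of $v$ and $w$. A **height function** is a map $h\colon V(T)\to\mathbb R$ that weakly increases towards the root. The merge tree $M(T,h)$ has a point $[v,t]$ for each tip $v$ and each $t\ge h(v)$, with $[v,t]=[w,t]$ exactly when $h(v\vee w)\le t$.

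A nonempty set of tips, together with their least common ancestors, forms an **induced** shape. It presents the subtree generated by the corresponding points $[v,h(v)]$.

List the tips $v_1,\dots,v_k$ of $T$ in a planar order. Then $i\mapsto v_i\vee v_{i+1}$ is a bijection onto the other vertices, and
$$h(v_i\vee v_j)=\max_{i\le l<j}h(v_l\vee v_{l+1})\qquad(i<j).$$
So $h$ can be read as a monotone function on the path graph $v_1,\dots,v_k$, with merge tree $M(T,h)$. This reading preserves $\ell^p$-distances between height functions.

For Section 5 we also need marked points. A **pinned** merge tree is a merge tree with a list of $q\ge0$ points, its **pins**.

**Definition 3.2.** A **motion** $(M_s)_{s\in[0,1]}$ from $M$ to $N$ consists of the following data:

- a subdivision of $[0,1]$ into finitely many closed **pieces**;
- on each piece, a shape $T$ and an affine family of height functions $h_s$, with $M_s=M(T,h_s)$;
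- isomorphisms identifying the two trees at each subdivision point, $M_0$ with $M$, and $M_1$ with $N$.

If the trees are pinned, each piece also has tips $\pi_1,\dots,\pi_q$ of constant height. These define the pins of $M_s$, and the isomorphisms must respect them.

The **speed** of a motion is $\|\dot h_s\|_p$. Its **length** is the integral of the speed, and for $p<\infty$ its **energy** is $\int_0^1\|\dot h_s\|_p^p\,ds$. Let $\rho(M,N)\in[0,\infty]$ be the infimum of the lengths of motions from $M$ to $N$.

After dropping stationary pieces, a motion can be given constant speed. By Jensen's inequality, $\rho^p$ is therefore the infimum of the energies.

**Lemma 3.3.** *For trees without pins, $\rho=d_I^p$.*

*Proof.* Reading each piece on a path graph gives $d_I^p\le\rho$. Since motions can be concatenated, it remains to show that $\rho(M_f,M_g)\le\|f-g\|_p$.

Put $f_s=(1-s)f+sg$. Subdivide $[0,1]$ so that on each piece $f_s$ is weakly increasing along one fixed ordering of the edges. On a piece, run Kruskal's algorithm in this order. The vertices of the graph are the tips. Each edge that joins two current clusters becomes the parent of their roots, and other edges are discarded.

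This gives a shape $T$ on which $f_s$ restricts to a height function $h_s$. The edges of value at most $t$ form an initial segment of the ordering, so $M(T,h_s)\cong M_{f_s}$. The speed is at most $\|f-g\|_p$. ∎

### 3.1 Labeled motions

Fix trees $M,N$ with $m,n$ leaves and $q$ pins each. The set of **labels** is
$$\Lambda=\operatorname{Lv}(M)\sqcup\operatorname{Lv}(N)\sqcup\{1,\dots,q\},\qquad k=|\Lambda|.$$

**Definition 3.4.** A motion from $M$ to $N$ is **labeled** if each piece carries a surjection $i\mapsto v_i$ from $\Lambda$ onto the tips, subject to the following conditions on the points $x_i(s)=[v_i,h_s(v_i)]$:

- they agree at subdivision points;
- $x_a(0)=a$ for $a\in\operatorname{Lv}(M)$, and $x_b(1)=b$ for $b\in\operatorname{Lv}(N)$;
- $x_1(s),\dots,x_q(s)$ are the pins.

We write $U_{ij}(s)=h_s(v_i\vee v_j)$ for their matrix, which is continuous in $s$.

The next lemma removes all leaves that the endpoints do not need. The idea is to move a label only when a tip pushes it, so that labels cost nothing.

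**Lemma 3.5** (Labeling). *Any motion can be replaced by a labeled motion of no greater length in which $[0,1]$ splits into at most $k$ intervals, called phases, on each of which the partition of $\Lambda$ into the fibers of $i\mapsto v_i$ is constant.*

*Proof.* We first define points $x_i(s)$ in the given trees $M_s$. The pins are already defined. For $a\in\operatorname{Lv}(M)$, start with $x_a(0)=a$. If $x_a=[v,t]$ at the start of a piece, put
$$x_a(s)=[v,\max(t,h_s(v))]$$
on that piece. Treat the leaves of $N$ in the same way, with time reversed.

Initially all labels are *active*. Sweep forward in time. Whenever two active labels from $\operatorname{Lv}(M)$ occupy the same point, declare one of them inactive from then on, and redefine it to follow the other. Do the same for $\operatorname{Lv}(N)$, sweeping backward. There are at most $m+n-2$ such events, and they delimit the phases.

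Refine the subdivision so that each piece lies in one phase, and so that on each piece every active label does one of two things. Either it *rests* at constant height, or it *rides* a moving tip $v$, meaning that it equals $[v,h_s(v)]$. Pins rest. Labels from $\operatorname{Lv}(M)$ ride only rising tips, and labels from $\operatorname{Lv}(N)$ ride only falling tips. Two active labels from the same tree never coincide in the interior of a piece. Hence distinct riding labels ride distinct tips.

Next we give the resting labels their own tips, one label at a time. Suppose a label rests at $[v,t]$. After a further refinement, there is a vertex $u$ at or above $v$ with $h_s(u)\le t\le h_s(\operatorname{parent}u)$ throughout the piece; the second condition is void if $u$ is the root. Insert a new vertex directly above $u$, and give it a new tip as its second child. Give both the constant height $t$. This changes neither $M_s$ nor the speed.

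The active labels now occupy distinct tips. Pass to the shape induced by these tips, and assign each inactive label to the tip of the active label it follows. The speed does not increase. The new tree at time $s$ is the subtree of $M_s$ generated by all the $x_i(s)$. So the identifications restrict to the new trees, and the ends are still $M$ and $N$. ∎

**Lemma 3.6** (Shortening). *Any motion can be replaced by a labeled motion of no greater length with at most $(2k)^{3k}$ pieces.*

*Proof.* Apply Lemma 3.5 and work in one phase. Refine it so that on each piece $h_s$ is weakly increasing along a fixed ordering of the vertices. Call the labeled shape together with this ordering the *type* of the piece. At most $(2k)^{k-1}(2k-1)!$ types can occur in the phase.

Let $z(s)$ be the sorted list of the values of $h_s$. We claim that $z$ is continuous on the phase. The tips correspond to fixed classes of labels, so their heights agree at subdivision points. The other heights agree as multisets, because
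$$\#\{u\text{ not a tip}:h_s(u)\le t\}=\#\{v\text{ a tip}:h_s(v)\le t\}-|M_s(t)|.\tag{1}$$
Thus $z$ is a continuous path in a normed space, with the same speed as the motion.

Suppose two pieces of the phase have the same type. Let $s$ be the start of the first and $s'$ the end of the second. Replace the motion on $[s,s']$ by the linear interpolation from $h_s$ to $h_{s'}$. This is one piece of the same type, and it keeps the pins at constant height. Its length is $\|z(s)-z(s')\|_p$, which is at most the length of the part removed.

Repeat until no type recurs within a phase. At most $k(2k)^{k-1}(2k-1)!\le(2k)^{3k}$ pieces remain. ∎

### 3.2 Existence of geodesics

We use Renegar's theorem [16]: solvability over $\mathbb R$ of $r$ polynomial equations and inequalities in $\nu$ variables, of degree at most $d\ge2$ and with $L$-bit integer coefficients, can be decided in time $(rd)^{O(\nu)}L^{O(1)}$.

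**Proposition 3.7.** *If $\rho(M,N)$ is finite, it is attained by a labeled motion with at most $(2k)^{3k}$ pieces.*

*For fixed rational $p<\infty$, one can decide whether $\rho(M,N)^p\le c$ in time $G_p(k)L^{O(1)}$. Here $c$ and the heights are rational, $L$ is the input size, and $G_p$ is computable. For $p=1$, one can compute $\rho(M,N)$ exactly in this time.*

*Proof.* A *pattern* is a sequence of $r\le(2k)^{3k}$ shapes, each with a surjection from $\Lambda$ onto its tips, together with maps $\phi\colon\operatorname{Lv}(N)\to\operatorname{Lv}(M)$ and $\psi\colon\operatorname{Lv}(M)\to\operatorname{Lv}(N)$. The number of patterns is bounded in terms of $k$.

Given a pattern, take as unknowns the initial and final height functions $h_j,h_j'$ of each piece. Impose the following linear conditions:

- $h_j$ and $h'_j$ are height functions giving the pins their prescribed heights.
- The matrices of $h_j'$ and $h_{j+1}$ agree.
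- On $\operatorname{Lv}(M)$ and the pins, $U(0)$ is the matrix given by $M$. Also $U_{b,\phi(b)}(0)=U_{bb}(0)$ for all $b\in\operatorname{Lv}(N)$, which says that $x_b(0)$ lies above $x_{\phi(b)}(0)$.
- The symmetric conditions hold for $U(1)$, $N$ and $\psi$.

Every solution gives a labeled motion from $M$ to $N$. Up to reparametrization, every motion produced by Lemma 3.6 arises in this way. The length $\sum_j\|h_j-h_j'\|_p$ is a norm of a linear image of the unknowns. A linear image of a polyhedron is closed, so the minimum is attained for each feasible pattern.

For $p=1$ each minimization is a linear program. For $p=p_1/p_2$, the relation $y=|z|^p$ is expressed by $y\ge0$ and $y^{2p_2}=z^{2p_1}$. The decision problem for one pattern is then a polynomial system whose degree and numbers of variables and constraints depend only on $k$ and $p$. Renegar's theorem applies. ∎

*Proof of Theorem 1.3.* Apply Lemma 3.3 and Proposition 3.7 with $q=0$, and read each piece on a path graph. At constant speed, the motion is Lipschitz on $[0,1]$ with constant $d_I^p(M,N)$. It is therefore a geodesic. ∎

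**Example 3.8.** Let $1<p<\infty$. Suppose that $d_I^p(M,N)=W_p(M,N)=D$, and let $Q$ be the midpoint of a geodesic.

Take optimal matchings from $M$ to $Q$ and from $Q$ to $N$. Pad the three barcodes with empty bars at the midpoints of unmatched bars, and align them by the matchings. This gives endpoint vectors $u,z,v$ with $\|u-z\|_p,\|z-v\|_p\le D/2$ and $\|u-v\|_p\ge D$. Strict convexity forces $z=(u+v)/2$. So the barcode of $Q$ lies halfway along an optimal matching from $M$ to $N$, with unmatched bars shrunk halfway to their midpoints. We give two applications.

(a) Take a star whose center has value $0$. On $m-1$ spokes, move the vertex and edge values from $(1,2)$ to $(\frac32,\frac32)$. On $n-1$ other spokes, move them from $(\frac{11}2,\frac{11}2)$ to $(5,6)$. Between the end trees, the only optimal matching leaves all finite bars unmatched, and this interpolation realizes its cost. Hence the midpoint of every geodesic has $m+n-1$ leaves.

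(b) Let $M$ have one leaf, at height $0$. Let $N_\epsilon$ have two leaves at $-3\epsilon$ that merge at $-2\epsilon$. If $d_I^p(M,N_\epsilon)=W_p(M,N_\epsilon)$, a midpoint would have the bars $[-\frac32\epsilon,\infty)$ and $[-\frac{11}4\epsilon,-\frac94\epsilon)$. This is impossible, since no bar starts before the infinite one. Thus $d_I^p(M,\cdot)>W_p(M,\cdot)$ at trees arbitrarily close to $M$.

## 4 Wasserstein length and uniqueness

Although local equality fails in general, it holds among trees with the same number of leaves. We show that this is enough to compare lengths.

**Lemma 4.1.** *Suppose $W_p(N_j,M)\to0$. There are a merge tree $M'$ and a subsequence along which*
$$d_I^p(N_j,M')\le3W_p(N_j,M).$$
*The constant $3$ can be replaced by $1$ for those $N_j$ that have as many leaves as $M$.*

*Proof.* Put $w_j=W_p(N_j,M)$. For large $j$, an optimal matching matches every bar of $M$. In the elder graph of $N_j$, lower $e_i$ to $b_i$ for each unmatched bar $[b_i,e_i)$. By Lemma 2.3, the resulting tree $N_j'$ has exactly the matched bars, and $d_I^p(N_j,N_j')\le2w_j$. If $N_j$ has as many leaves as $M$, then $N_j'=N_j$.

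The bars of $N_j'$ are in a bijection of cost at most $w_j$ with those of $M$. Let $f_j$ be the function on an elder graph of $N_j'$. Pass to a subsequence on which this graph is constant, and on which the bijection from its vertices to the bars of $M$ is constant. Let $f$ assign to each vertex and edge the corresponding endpoint in the barcode of $M$.

Then $\|f_j-f\|_p\le w_j\to0$. So $f$ is a limit of monotone functions, and is monotone. Take $M'=M_f$. ∎

**Corollary 4.2.**

*(i) Every metric $d$ with $W_p\le d\le d_I^p$ induces the same topology as $d_I^p$.*

*(ii) Every $M$ has a $d_I^p$-neighborhood $\mathcal U_M$ on which $d_I^p(M,N)\le3W_p(M,N)$. If $N\in\mathcal U_M$ has as many leaves as $M$, then $d_I^p(M,N)=W_p(M,N)$.*

*Proof.* Suppose $d(N_j,M)\to0$. Lemma 4.1 applies to every subsequence, and gives a further subsequence converging in $d_I^p$ to some $M'$. It also converges to $M'$ in $d$, so $M'\cong M$. Hence $N_j\to M$ in $d_I^p$, which proves (i).

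If (ii) failed, there would be a sequence of counterexamples converging to $M$ in $d_I^p$. Again $M'\cong M$, and Lemma 4.1 gives a contradiction. ∎

We need one standard fact [5, Theorem 2.7.6]. For a Lipschitz path $\gamma$ in a metric space, the limit
$$|\dot\gamma|(s)=\lim_{s'\to s}\frac{d(\gamma(s),\gamma(s'))}{|s-s'|}$$
exists almost everywhere, and its integral is $L_d(\gamma)$.

*Proof of Theorem 1.2.* (i) Since $W_p\le d_I^p$, it suffices to prove $L_{d_I^p}(\gamma)\le L_{W_p}(\gamma)$ when the right side is finite.

Let $s<s'$. By Cousin's lemma, $[s,s']$ has a subdivision in which each interval contains a time $u$ such that $\gamma$ maps the interval into $\mathcal U_{\gamma(u)}$. Adding these times to the subdivision and applying Corollary 4.2(ii) gives
$$d_I^p(\gamma(s),\gamma(s'))\le3L_{W_p}(\gamma|_{[s,s']}).$$
The path is $W_p$-continuous, so its $W_p$-arc length is continuous, and the inequality shows that $\gamma$ factors through it. We may therefore assume that $\gamma$ is defined on $[0,L_{W_p}(\gamma)]$, is $1$-Lipschitz for $W_p$, and is $3$-Lipschitz for $d_I^p$.

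Let $E_n$ be the set of times at which $\gamma$ has exactly $n$ leaves. Each $E_n$ has at most countably many isolated points. So for almost every $s$, the $d_I^p$-speed $|\dot\gamma|(s)$ exists and $s$ is an accumulation point of the set $E_n$ containing it. Compute the speed along this set. Corollary 4.2(ii) gives
$$|\dot\gamma|(s)=\lim_{E_n\ni s'\to s}\frac{W_p(\gamma(s),\gamma(s'))}{|s-s'|}\le1 .$$
Integrating proves (i).

(ii) Theorem 1.3 and stability on path graphs give $d\le d_I^p$. By Corollary 4.2(i), the two metrics have the same topology, and hence the same continuous paths. By part (i) and $W_p\le d\le d_I^p$, they give these paths the same lengths. Finally, $d_I^p$ is a length metric by Theorem 1.3. ∎

## 5 Computing the presentation distance

In this section $p$ is finite. Energy is then additive over disjoint parts of a tree. We show that an optimal motion falls apart into independent parts whose size is controlled by the degree bound.

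**Definition 5.1** ([9]). The **degree** of a node is the number of edges reaching it from below. The **$\delta$-ball** about a point of height $t$ is the set of points that can be reached from it within the tree without leaving the heights $[t-\delta,t+\delta]$. The **degree bound** $\tau_\delta(M,N)$ is the largest sum of the degrees of the nodes in a $\delta$-ball of $M$ or $N$.

We call the heights of the nodes of $M$ and $N$ **critical**.

### 5.1 Cutting and gluing

For a point $x$ of $M$, let $M^x$ be the merge tree of points comparable with $x$. Let $\mathbf x=(x_1,\dots,x_q)$ be pairwise incomparable points below $x$. Deleting from $M^x$ the points strictly below some $x_i$ gives a merge tree $M[x;\mathbf x]$, which we pin at $\mathbf x$.

**Lemma 5.2** (Gluing). *Let $x,\mathbf x$ in $M$ and $y,\mathbf y$ in $N$ be as above, and suppose that $x_i$ and $y_i$ have the same height $t_i$ for each $i$. Then*
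$$d_I^p(M^x,N^y)^p\le\rho\big(M[x;\mathbf x],N[y;\mathbf y]\big)^p+\sum_{i=1}^q d_I^p(M^{x_i},N^{y_i})^p .$$

*Proof.* Choose a motion for each term on the right. In the motion from $M^{x_i}$ to $N^{y_i}$, replace $h_s$ by $\min(h_s,t_i)$, subdividing as needed. This leaves each tree unchanged below $t_i$ and makes it a single ray from $t_i$ on. So it preserves the ends and the identifications, and it does not increase the energy.

Pass to a common subdivision. In the pinned motion, replace the tip $\pi_i$ by a vertex of constant height $t_i$ whose children are $\pi_i$ and the root of the $i$-th shape. The result is a motion from $M^x$ to $N^y$, and the energies add. ∎

For the converse, fix a labeled motion from $M$ to $N$, without pins, of speed at most $\delta$. Each entry of $U(0)$ is the height of a node of $M$ or of a point $x_b(0)$ with $b\in\operatorname{Lv}(N)$, and symmetrically for $U(1)$. Hence:

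> $(*)$ Each $U_{ij}$ is $\delta$-Lipschitz, and each entry of $U(0)$ and $U(1)$ is within $\delta$ of a critical height.

For nonempty $C\subseteq\Lambda$, put
$$\alpha_C(s)=\max_{i,j\in C}U_{ij}(s),\qquad\beta_C(s)=\min_{i\in C,\ j\notin C}U_{ij}(s),$$
with $\beta_\Lambda=\infty$ regarded as constant. Recording the labels below a point, and its height, identifies the points of $M_s$ with the pairs $(C,t)$ satisfying $\alpha_C(s)\le t<\beta_C(s)$. Under this identification, $(C',t')\preceq(C,t)$ means that $C'\subseteq C$ and $t'\le t$.

Suppose $\alpha_C<\beta_C$ at some time in a piece, and let $u_C$ be the least common ancestor of the tips labeled by $C$. No other label lies below $u_C$, since that would force $\beta_C\le\alpha_C$. Every tip is labeled, so throughout the piece
$$\alpha_C(s)=h_s(u_C),\qquad\beta_C(s)=h_s(\operatorname{parent}u_C)\ \ \text{if }C\ne\Lambda.\tag{2}$$

A pair $(C,t)$ is a **cut** if $\alpha_C(s)\le t<\beta_C(s)$ for all $s$. A cut determines a point of $M$ and a point of $N$, its **ends**. We call these **cut points**. Let $\mathcal E(C)$ be the part of the energy contributed by the vertices at or below $u_C$.

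**Lemma 5.3** (Cutting). *Let $(C,t)$ be a cut with ends $x,y$. Let $(C_i,t_i)$, $1\le i\le q$, be pairwise incomparable cuts below it, with ends $x_i,y_i$. Then*
$$\rho\big(M[x;\mathbf x],N[y;\mathbf y]\big)^p+\sum_{i=1}^q\mathcal E(C_i)\le\mathcal E(C).$$

*Proof.* The sets $C_i$ are disjoint. On each piece, take the shape rooted at $u_C$, and replace the shape rooted at each $u_{C_i}$ by one tip of constant height $t_i$. By (2) and $t_i<\beta_{C_i}$, we still have a height function. At time $s$ it presents the part of $M_s$ comparable with $(C,t)$, without the points strictly below the $(C_i,t_i)$. This is a pinned motion with the required ends, and its energy is $\mathcal E(C)-\sum_i\mathcal E(C_i)$. ∎

### 5.2 Fixed-parameter tractability

Fix $\delta>0$, and put
$$\kappa=\tau_\delta(M,N)+1,\qquad\sigma=8\kappa^3,\qquad\eta=\delta/\sigma,\qquad K=\sigma^{\lceil p\rceil+3}.$$

For a point $z$ of $M$ or $N$, let $S(z,r)$ be the set of points below $z$ whose height is within $r$ of that of $z$. An edge meeting $S(z,\delta)$ either contains $z$ or has its upper end in $S(z,\delta)$. So at most $\kappa$ edges meet this set. Covering $S(z,j\delta)$ by at most $1+\kappa+\dots+\kappa^{j-1}$ such sets, we obtain:
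$$S(z,j\delta)\text{ meets at most }j\kappa^j\text{ edges.}\tag{3}$$

Let $H$ be the set of multiples of $\eta$ within $2\delta$ of a critical height. The **grid tree** $M_H$ has as vertices the points of $M$ with height in $H$. The parent of a vertex is its ancestor at the next height in $H$. If consecutive heights in $H$ differ by more than $\eta$, no critical height lies between them. Hence each vertex has at most $\kappa$ children. Define $N_H$ likewise.

**Lemma 5.4** (Locality). *For a labeled motion of speed at most $\delta$, every connected set of vertices of $M_H$ or $N_H$ that contains no cut point has at most $\sigma^{p+2}$ elements.*

*Proof.* By symmetry, consider $M_H$. Call a vertex $(C,t)$ *marginal* if $t<\alpha_C(0)+\eta$ or $t\ge\beta_C(0)-\eta$. Call it *lost* if it is neither marginal nor a cut point.

*Step 1: a connected set of marginal vertices has at most $\sigma$ elements.*

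The points of $M$ with a given label set $C$ form an arc, which contains at most two marginal vertices. These arcs are obtained by subdividing the edges of $M$ at the points $x_b(0)$, $b\in\operatorname{Lv}(N)$.

Let $z$ have height $t$. If $x_b(0)$ and $x_{b'}(0)$ lie in $S(z,\delta)$, then $(*)$ gives $U_{bb}(1)\ge t-2\delta$ and $U_{bb'}(1)\le t+\delta$. So all such leaves $b$ lie in one set $S(z',3\delta)$ of $N$, and by (3) there are at most $3\kappa^3$ of them. Thus $S(z,\delta)$ meets at most $4\kappa^3$ arcs and contains at most $\sigma$ marginal vertices.

By $(*)$, the height of a marginal vertex is within $\delta+\eta$ of a critical height. Its neighbors in $M_H$ therefore differ from it in height by exactly $\eta$. A connected set of $\sigma+1$ marginal vertices with top vertex $z$ would lie in $S(z,\sigma\eta)=S(z,\delta)$, which is impossible.

*Step 2: there are at most $3\sigma^p$ lost vertices in all of $M_H$.*

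For $C$ with $\alpha_C(0)<\beta_C(0)$, let $s_C$ be the first time at which $\alpha_C=\beta_C$, or $1$ if there is none. If $(C,t)$ is lost, then $\alpha_C$ or $\beta_C$ takes the value $t$ by time $s_C$.

Suppose $\alpha_C$ reaches the heights of $l$ lost vertices with label set $C$ by that time. These heights are distinct multiples of $\eta$, each at least $\alpha_C(0)+\eta$. So $\alpha_C$ rises by at least $l\eta$, and Hölder's inequality gives
$$l\eta^p\le(l\eta)^p\le\int_0^{s_C}|\dot\alpha_C|^p\,ds.$$
The same holds for $\beta_C$. At any time, a vertex of the shape is $u_C$ for at most one $C$, and is the parent of $u_C$ for at most two. By (2), the number of lost vertices is therefore at most
$$\eta^{-p}\sum_C\int_0^{s_C}\big(|\dot\alpha_C|^p+|\dot\beta_C|^p\big)\,ds\le3\eta^{-p}\int_0^1\|\dot h_s\|_p^p\,ds\le3\sigma^p .$$

*Step 3.* Delete the lost vertices from a connected set without cut points. At most $1+3\kappa\sigma^p$ components remain, and they consist of marginal vertices. So the set has at most $3\sigma^p+\sigma(1+3\kappa\sigma^p)\le\sigma^{p+2}$ elements, since $\sigma\ge8\kappa$. ∎

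A **block** at a grid vertex $x$ is a possibly empty list $\mathbf x$ of pairwise incomparable grid vertices strictly below $x$, such that at most $K$ grid vertices are at or below $x$ and not strictly below any $x_i$. For $x\in M_H$ and $y\in N_H$ of equal height, define recursively
$$E(x,y)=\min_{\mathbf x,\mathbf y}\Big\{\rho\big(M[x;\mathbf x],N[y;\mathbf y]\big)^p+\sum_iE(x_i,y_i)\Big\}.\tag{4}$$
The minimum runs over blocks at $x$ and $y$ with the same list of heights, and is $\infty$ if there are none. Let $E^*$ be the value at the two roots.

**Proposition 5.5.** *Put $D=d_I^p(M,N)$. Then $E^*\ge D^p$, with equality if $D\le\delta$.*

*Proof.* Lemma 5.2 and induction give $E(x,y)\ge d_I^p(M^x,N^y)^p$. At the roots, this is $E^*\ge D^p$.

Suppose $D\le\delta$, and take a labeled motion of constant speed $D$. We claim that $E(x,y)\le\mathcal E(C)$ for every cut $(C,t)$ with $t\in H$ and ends $x,y$.

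Among the cuts strictly below $(C,t)$ with height in $H$, let $(C_i,t_i)$ be the maximal ones, with ends $x_i,y_i$. By Lemma 5.4, at most $1+\kappa\sigma^{p+2}$ grid vertices are at or below $x$ and not at or below any $x_i$. Each $x_i$ is a child of one of these. Since $(1+\kappa)(1+\kappa\sigma^{p+2})\le K$, the list $\mathbf x$ is a block. So is $\mathbf y$. The claim follows from Lemma 5.3 by induction on $t$.

Let $c$ be the largest critical height. By $(*)$, $\alpha_\Lambda(s)\le c+\frac32\delta\le\max H$ for all $s$. So $(\Lambda,\max H)$ is a cut, and $E^*\le\mathcal E(\Lambda)=D^p$. ∎

*Proof of Theorem 1.4(i).* We first approximate $\min(D,\delta)$ for a given rational $\delta$.

The degree bound can be computed in polynomial time, because the set of nodes in a ball changes only when its center passes a node or a height at distance $\delta$ from a critical one. We have $|H|=O(\sigma L)$, so there are $O(\sigma L^3)$ pairs $(x,y)$. The number of blocks at a vertex is bounded in terms of $\kappa$ and $K$.

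Each leaf of $M[x;\mathbf x]$ is a pin, or is a leaf of $M$ lying in $S(z,\eta)$ for one of the at most $K$ grid vertices $z$ counted by the block. So each pinned problem in (4) has $O(\kappa K)$ labels. By Proposition 3.7 and bisection, we can approximate $\min(\rho^p,\delta^p)$ for each such problem. The time is polynomial in the bit size and the number of digits, times a function of $\kappa$ and $p$.

Capping these terms at $\delta^p$ does not change $\min(E^*,\delta^p)$, which equals $\min(D,\delta)^p$ by Proposition 5.5. When (4) is fully expanded, each sum has at most $|M_H|$ terms. Also $|u^{1/p}-v^{1/p}|\le|u-v|^{1/p}$ for $u,v\ge0$. An error of $(\varepsilon/2)^p/|M_H|$ per term therefore suffices to find $\min(D,\delta)$ to within $\varepsilon$. For $p=1$ all terms can be computed exactly.

It remains to choose $\delta$. Start with one third of the least gap between distinct critical heights, or with $1$ if there is no gap. Each ball then contains at most one node, so $\tau_\delta=\tau_0\le\tau_D$. Compute $e$ within $\min(2^{-B},\delta/8)$ of $\min(D,\delta)$. If $e\le3\delta/4$, then $D<\delta$ and we output $e$. Otherwise $D>\delta/2$, and we double $\delta$ and repeat.

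Every later value of $\delta$ is less than $4D$. A $4D$-ball lies in some $S(z,8D)$, and the edges reaching its nodes from below meet $S(z,9D)$. So (3), applied at scale $D$, gives $\tau_\delta\le9(\tau_D+1)^9$ in every round.

Finally, $D$ is at most $2(m+n)$ times the range of the critical heights, as one sees by raising all heights in both trees to the largest. Hence there are polynomially many rounds. ∎

### 5.3 Hardness at the interleaving scale

*Proof of Theorem 1.4(ii).* We reduce from 3-PARTITION [10]. Given $3r$ positive integers in unary, with sum $n$ divisible by $r$, it is NP-hard to decide whether they can be split into $r$ groups of equal sum.

*Step 1: a gap.* Let $P$ be a partition of an $n$-element set whose part sizes are the given integers. Let $Q$ be a partition into $r$ equal parts. Let $M_P$ have $n$ leaves at height $-3n$, with each part of $P$ merging at height $0$ and everything merging at height $1$. Define $M_Q$ likewise, and put $D=d_I^p(M_P,M_Q)$.

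For a yes-instance we may assume that $P$ refines $Q$. Lowering $2r$ edges of a suitable spanning tree from $1$ to $0$ shows that $D^p\le2r$.

Conversely, suppose $D^p\le2r+n^{-p}$, so that $D\le n$. Take a labeled motion of constant speed $D$, and pass to the shapes induced by the labels in $\operatorname{Lv}(M_P)$. For distinct such labels,
$$U_{aa}(s)\le-2n<-n\le U_{aa'}(s).$$
So they always occupy distinct tips, and at time $1$ they lie on the $n$ leaf edges of $M_Q$, one on each.

By (1), the sorted heights $z_1(s)\le\dots\le z_{n-1}(s)$ of the other vertices are continuous. Their total variations $V_j$ satisfy $\sum_jV_j^p\le D^p$. Exactly $2r$ of them go from $1$ to $0$, and the others end where they start. So $V_j\le1+1/n$ for the former and $V_j\le1/n$ for the latter. Each $z_j$ thus rises by at most $1/(2n)$ in total.

Hence some level $t\in(0,1)$ is never met by a rising $z_j$. The partition defined by $U_{aa'}(s)\le t$ can then only become coarser as $s$ grows. So $P$ refines a copy of $Q$, and we have a yes-instance. The values of $D$ for the two answers are therefore separated by a gap of at least $g=n^{-\lceil p\rceil-1}/p$.

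*Step 2: lowering the degree bound.* Put $\epsilon=g/(48n^2)$. Present each of $M_P$ and $M_Q$ by a shape with $n$ tips. Order its vertices by height, with children before parents, and raise the $j$-th vertex by $3j\epsilon$. This gives binary merge trees $A$ and $A'$, each with node heights at least $3\epsilon$ apart. We have $|d_I^p(A,A')-D|\le g/4$. Lowering all branch points of $M_P$ and $M_Q$ to height $0$ shows that $D\le4r$, so $d_I^p(A,A')\le2n$.

Put $\delta=4n$, and choose an integer $J>(2\delta/\epsilon)^p$ of polynomial magnitude. Join $A$ and $A'$ at height $12\delta+J$. To form $M$, attach $J$ branches of length $\epsilon$ to the ray above $A$, at heights $6\delta+1,\dots,6\delta+J$. To form $N$, attach them to the ray above $A'$ instead.

Shrinking one set of short branches while growing the other shows that $d_I(M,N)\le\epsilon$. Each $\epsilon$-ball contains at most one branch point, so $\tau_{d_I(M,N)}\le2$. We claim that
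$$d_I^p(M,N)^p=2\,d_I^p(A,A')^p.$$

Lemma 5.2, with pins at height $3\delta$, gives the inequality $\le$. In particular, an optimal labeled motion of constant speed has speed at most $\delta$. The heights $3\delta$ and $9\delta+J$ are more than $2\delta$ from every critical height. By $(*)$, all points at these heights are cut points.

Suppose a cut at height $9\delta+J$ paired the side of $M$ carrying the short branches with the bare side of $N$. By Lemma 5.3, the corresponding trees would be at distance at most $\delta$. They have $n+J$ and $n$ bars, all of length at least $\epsilon$. So their Wasserstein distance is at least $J^{1/p}\epsilon/2>\delta$, a contradiction.

The two cuts at height $3\delta$ therefore pair $A$ with $A'$ and $A'$ with $A$. Lemma 5.3 now gives the inequality $\ge$. Computing $d_I^p(M,N)$ to within $g/8$ thus decides the instance. ∎
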